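# A short proof of metastability for the two-dimensional transmission lattice, with no remainder term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallone and Pasquali proved that, in a two-dimensional lattice in the KP-II regime, the mode energies decay exponentially for times of order $\mu^{-3}$, up to an algebraic remainder. We give a short proof that also removes the remainder. An inequality for triangles inscribed in a sphere, followed by one integration by parts, reduces exponential decay to an unweighted $\ell^1$ bound. That bound follows by compactness.

## 1. Introduction

### The model

Let $n_1,n_2$ be odd, $N=n_1n_2$, and $G=(\mathbb Z/n_1\mathbb Z)\times(\mathbb Z/n_2\mathbb Z)$. We represent $k\in G$ by integers with $|k_i|<n_i/2$, and write $|k|$ for the Euclidean length of this representative. The electrical transmission lattice is the system

$$\dot Q=-\Delta P,\qquad \dot P=-Q-\alpha Q^2-\beta Q^3 \tag{1}$$

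for $Q,P:G\to\mathbb R$, where $\Delta$ is the nearest-neighbour Laplacian. Write

$$Q_j=N^{-1/2}\sum_{k\in G}\hat Q_k\,e^{2\pi i(j_1k_1/n_1+j_2k_2/n_2)},$$

and likewise for $P$. The frequency and the specific energy of mode $k$ are given by

$$\omega_k^2=4\sin^2\frac{\pi k_1}{n_1}+4\sin^2\frac{\pi k_2}{n_2},\qquad \mathcal E_k=\frac2N\left(|\hat Q_k|^2+\omega_k^2|\hat P_k|^2\right).$$

Define $\mu$ and $\lambda$ by

$$2/n_1=\mu,\qquad 2/n_2=\lambda\mu^2 .$$

In the notation of Gallone and Pasquali [GP], $\lambda=\mu^{\sigma-2}$ and $k=(\kappa_1/\mu,\kappa_2/\mu^\sigma)$. Their KP regime $\sigma=2$ is $\lambda=1$. Since $n_1$ is odd, this equality holds only up to rounding, so we allow a range of $\lambda$.

### Previous results

The main theorem of [GP], Theorem 2.1, is the following. Let $\alpha\ne0$ and $\sigma=2$, and fix $C_0,T_0>0$ and $0<\gamma<\frac12$. Suppose that initially only the mode $(1,1)$ is excited, with specific energy $C_0\mu^4$. Then for small $\mu$ there is $\rho>0$ such that

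$$\mathcal E_k(t)\le C_1\mu^4e^{-\rho|k|}+C_2\mu^{4+\gamma}\qquad\text{for } |t|\le T_0\mu^{-3}. \tag{2}$$

Their proof follows the strategy of Bambusi and Ponno [BP1] for the Fermi–Pasta–Ulam chain. To my knowledge it is the only proof of (2) in the literature. It uses:

- interpolation of the lattice by a PDE;
- an infinite-dimensional averaging theorem, proved by Galerkin truncation and Lie transforms;
- global analytic solutions of KP-II;
- estimates of aliasing sums;
- an error estimate between approximate and true solutions.

Other KP-II approximation theorems for lattices appear in [HP, PS]. For one-dimensional chains, [KY, KL, HJ] prove uniform Sobolev bounds and KdV limits, and [BP2] proves stability of packets using the Toda integrals.

### The result

**Theorem.** *Fix $\alpha,\beta\in\mathbb R$ and $A,\rho_0,T>0$. There are $\mu_0,C_1,\rho>0$, depending only on these numbers, with the following property. Let $\mu<\mu_0$, and let the initial datum satisfy*

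$$\mathcal E_k(0)\le A\mu^4e^{-\rho_0|k|}\ \text{ for all }k,\qquad \mathcal E_k(0)=0\ \text{ if }k_1=0. \tag{3}$$

*Assume that either*

- **(a)** *$\lambda\le2$, and $\mathcal E_k(0)=0$ unless $k_1=k_2$; or*
- **(b)** *$\frac12\le\lambda\le2$.*

*Then the solution of (1) exists for $|t|\le T\mu^{-3}$, and for these times and all $k$,*

$$\mathcal E_k(t)\le C_1\mu^4e^{-\rho|k|}. \tag{4}$$

Taking $\rho_0=1$, $A=C_0e^{\sqrt2}$ and $T=T_0$ gives (2) for all $C_0$ and $T_0$, with $C_2=0$ and with $\rho$ independent of $\mu$.

The paper [GP] lists only modes with $k_1,k_2\ge0$, so its hypothesis has two readings. Both are covered.

- If the single real mode $\pm(1,1)$ is excited, as [GP, Remark 2.3] suggests, case (a) applies. **The proof of this case is entirely self-contained.**
- If all four modes $(\pm1,\pm1)$ are excited, case (b) applies. This case uses one external result, Bourgain's global existence theorem for smooth solutions of KP-II. That theorem is also an input to the original proof, which invokes it in a stronger, analytic form [GP, Theorem 5.1].

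### What is new

The proof works directly with the finite system of ODEs. It needs no averaging theorem, approximate solution, aliasing estimate, error estimate, or analyticity theory for KP-II.

It also gives more. The remainder in (2) disappears. Case (b) allows exponentially decaying data, a variant announced without proof in [GP, Remark 2.3]. Case (a) covers every $\sigma\ge2$, whereas the corresponding bound in [GP, Theorem 2.5] requires $\sigma<7$. Because we use compactness, the constants are not explicit.

Three ideas are borrowed:

- Integration by parts in time is used as by Babin, Ilyin and Titi [BIT] for KdV, and by Kwak and Yang [KY] for chains.
- Lukkarinen represented the frequency as a Euclidean length to exclude three-wave resonances in pinned lattices [Sp, §18.1]. Our lattice is unpinned, and Lemma 1 uses the curvature of a sphere instead.
- Filtering out fast oscillations and then passing to the limit is a standard method for singular limits [Sc].

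## 2. The equations and their resonances

The symmetry $(t,Q,P)\mapsto(-t,Q,-P)$ preserves the mode energies, so it suffices to treat $t\ge0$. We assume $\mu\le1$ throughout.

Give $\omega_k$ the sign of $k_1$, or the sign of $k_2$ if $k_1=0$. Then $\omega_{-k}=-\omega_k$. For $\epsilon=\pm1$ put

$$s=\mu^3t,\qquad \nu_k=\frac{\omega_k}{\mu},\qquad z_k^\epsilon(s)=\frac{e^{-i\epsilon\omega_kt}}{2\mu^2\sqrt N}\left(\hat Q_k-i\epsilon\omega_k\hat P_k\right).$$

Then $z^\epsilon_{-k}=\overline{z^\epsilon_k}$, and

$$\mathcal E_k=4\mu^4\left(|z_k^+|^2+|z_k^-|^2\right). \tag{5}$$

From now on a dot means $d/ds$. Let $*$ denote convolution on $G$, and set

$$q_k=\frac{\hat Q_k}{\mu^2\sqrt N}=\sum_\epsilon e^{i\epsilon\omega_kt}z_k^\epsilon .$$

System (1) becomes

$$\dot z_k^\epsilon=\frac{i\epsilon}2\,\nu_k\,e^{-i\epsilon\omega_kt}\left(\alpha\,q*q+\beta\mu^2\,q*q*q\right)_k. \tag{6}$$

By (3) and (6), $z_0^\epsilon=0$ for all time, so we omit the index $0$. The only variable not determined by $z$ is $\hat P_0$, which is recovered by integrating (1). Hence the solution exists as long as $z$ stays bounded.

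Put $y_k^\epsilon=z_k^\epsilon/\nu_k$. For $\rho\ge0$ define

$$|z|_\rho=\sum_{k,\epsilon}e^{\rho|k|}|z_k^\epsilon|,\qquad \|z\|_\rho=|z|_\rho+|y|_\rho .$$

On $G$ we have $|l+m|\le|l|+|m|$, so the weighted $\ell^1$ norm of a convolution is at most the product of the norms. Thus (6) gives

$$|\dot y|_\rho\le|\alpha|\,|z|_\rho^2+|\beta|\,|z|_\rho^3. \tag{7}$$

Expanding the quadratic term in (6), we obtain

$$\dot z_k^\epsilon=\frac{i\epsilon\alpha}2\,\nu_k\sum_{l+m=k}\ \sum_{\epsilon',\epsilon''}e^{i\Phi s}z_l^{\epsilon'}z_m^{\epsilon''}+r_k^\epsilon,\qquad \Phi=\frac{\epsilon'\nu_l+\epsilon''\nu_m-\epsilon\nu_k}{\mu^2}. \tag{8}$$

Since $\mu^2|\nu_k|=\mu|\omega_k|\le3\mu$, the cubic term $r$ satisfies

$$|r|_\rho\le3\mu|\beta|\,|z|_\rho^3. \tag{9}$$

The difficulty in (8) is the factor $\nu_k$, which can be of order $\mu^{-1}$. The next lemma shows that the phase always compensates for it.

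**Lemma 1.** *If $k,l,m\in G$ are nonzero and $k=l+m$, then for all choices of signs*

$$|\nu_k|\le|\nu_l|+|\nu_m|,\qquad |\Phi|\ge\tfrac1{24}|\nu_k\nu_l\nu_m|.$$

*Proof.* The points $p_k=(e^{2\pi ik_1/n_1},e^{2\pi ik_2/n_2})$ lie on the sphere of radius $\sqrt2$ in $\mathbb C^2=\mathbb R^4$, and $|p_k-p_l|=|\omega_{k-l}|$. So the distinct points $p_0,p_l,p_k$ form a triangle with sides $|\omega_l|,|\omega_m|,|\omega_k|$ and circumradius at most $\sqrt2$. The first claim is the triangle inequality.

Call the sides $a\le b\le c$, and let $\theta$ be the angle opposite $c$. The law of sines gives $\sin^2\theta\ge c^2/8$. By the law of cosines,

$$3c\,(a+b-c)\ge(a+b)^2-c^2=2ab(1+\cos\theta)\ge ab\sin^2\theta\ge\frac{abc^2}8 .$$

Hence $|{\pm a}\pm b\pm c|\ge a+b-c\ge abc/24$. Dividing by $\mu^3$ gives the second claim. ∎

## 3. An $\ell^1$ bound implies exponential decay

**Lemma 2.** *For each $R>0$ there is $\delta>0$, depending only on $R,\alpha,\beta$, with the following property. If $\rho\ge0$ and $\|z(s_0)\|_\rho\le R$, then the solution exists on $[s_0,s_0+\delta]$ and satisfies $\|z\|_\rho\le2R$ there.*

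*Proof.* Suppose that $\|z\|_\rho\le2R$ on an interval $I=[s_0,s_1]$ of length at most $\delta\le1$. We show that

$$\|z(s_1)-z(s_0)\|_\rho\le C\sqrt\delta, \tag{10}$$

where $C$ denotes constants depending only on $R,\alpha,\beta$. The lemma then follows by continuity, once $\delta$ is chosen with $C\sqrt\delta<R$.

By (7), $|\dot y|_\rho\le C$ on $I$, so $y$ contributes at most $C\delta$ to (10). Put $K=\delta^{-1/2}$. The components $z_k^\epsilon=\nu_ky_k^\epsilon$ with $|\nu_k|\le K$ then contribute at most $CK\delta$.

For the components with $|\nu_k|>K$, integrate (8) over $I$. By (9), $r$ contributes at most $C\delta$. In each quadratic term, suppressing the signs, write $\nu_kz_lz_m=\nu_k\nu_l\nu_m\,y_ly_m$ and integrate by parts. Lemma 1 gives

$$\left|\int_I\nu_ke^{i\Phi s}z_lz_m\,ds\right|\le24\sum_{s\in\{s_0,s_1\}}|y_l(s)y_m(s)|+24\int_I\left(|\dot y_ly_m|+|y_l\dot y_m|\right)ds .$$

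Since $K<|\nu_k|\le|\nu_l|+|\nu_m|$, we also have

$$|y_ly_m|\le K^{-1}\left(|z_ly_m|+|y_lz_m|\right).$$

Multiply by $e^{\rho|k|}\le e^{\rho|l|}e^{\rho|m|}$ and sum over indices and signs. The boundary terms contribute at most $CK^{-1}\sup_I|z|_\rho|y|_\rho\le C/K$. The integrals contribute at most $C\int_I|\dot y|_\rho|y|_\rho\,ds\le C\delta$.

The total is at most $C(\delta+K\delta+K^{-1})$, which proves (10). ∎

Iterating Lemma 2 directly would double the norm at each step. We undo each doubling by halving $\rho$.

**Lemma 3.** *For each $M>0$ there are $R,\rho>0$, depending only on $M,\alpha,\beta,A,\rho_0,T$, with the following property. If (3) holds and $|z|_0\le M$ on $[0,S]$, where $S\le T$, then $|z|_\rho\le R$ on $[0,S]$.*

*Proof.* Initially only modes with $k_1\ne0$ are present, and for these $|\nu_k|\ge2|k_1|\ge2$. So (3) and (5) bound $\|z(0)\|_{\rho_0/4}$ in terms of $A$ and $\rho_0$. By (7),

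$$|y(s)|_0\le|y(0)|_0+T\left(|\alpha|M^2+|\beta|M^3\right)\qquad\text{on }[0,S].$$

We can therefore choose $R$ so that $\|z(0)\|_{\rho_0/4}\le R$, and $\|z\|_0\le R/2$ on $[0,S]$. Let $\delta$ be given by Lemma 2.

Suppose that $\|z(s_0)\|_\eta\le R$ for some $\eta>0$. For $s_0\le s\le\min(s_0+\delta,S)$, the Cauchy–Schwarz inequality and Lemma 2 give

$$\|z(s)\|_{\eta/2}\le\left(\|z(s)\|_0\,\|z(s)\|_\eta\right)^{1/2}\le\left(\tfrac R2\cdot2R\right)^{1/2}=R .$$

At most $\lceil T/\delta\rceil$ such steps cover $[0,S]$. The lemma follows with $\rho=2^{-\lceil T/\delta\rceil}\rho_0/4$. ∎

## 4. The limit equation

It remains to bound $|z|_0$. As $\mu\to0$ we shall meet the KP-II equation

$$\epsilon\,\partial_su=\frac1{24}\partial_1^3u+\frac{\lambda^2}2\partial_1^{-1}\partial_2^2u+\frac\alpha2\partial_1(u^2),\qquad x\in(\mathbb R/2\mathbb Z)^2. \tag{11}$$

A *smooth solution* is a real solution that has zero mean in $x_1$ and is continuous in time with values in every Sobolev space. For $u=\sum_k\hat u_ke^{i\pi k\cdot x}$, write $\|u\|_W=\sum_k|\hat u_k|$.

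The following result is needed only in case (b).

**Bourgain's theorem** [B]. *On a rectangular torus, the equation $\partial_tu+\partial_1^3u+\partial_1^{-1}\partial_2^2u+u\,\partial_1u=0$ has a smooth solution for all $t\in\mathbb R$, for every real $C^\infty$ datum with zero mean in $x_1$.*

The periods are customarily normalized to $2\pi$. The well-posedness theory does not depend on them; see the end of the introduction of [HST].

**Lemma 4.** *Let $\lambda\ge0$, and let $u_0$ be real and $C^\infty$, with zero mean in $x_1$. Assume either (a) that $u_0$ depends only on $x_1+x_2$, or (b) that $\lambda>0$. Then there is $B<\infty$ such that every smooth solution of (11) with datum $u_0$, on any interval $[0,S]\subset[0,T]$, satisfies $\|u(s)\|_W\le B$.*

*Proof.* Smooth solutions are unique. Indeed, the linear part of (11) is skew-adjoint, so the difference $v=u-\tilde u$ of two solutions satisfies

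$$\epsilon\frac d{ds}\int v^2=\frac\alpha2\int v^2\,\partial_1(u+\tilde u),$$

and Gronwall's inequality applies.

(a) By uniqueness, $u(s,x_1+h,x_2-h)=u(s,x_1,x_2)$ for all $h$. Thus $u=U(s,x_1+x_2)$, where $U$ is periodic, has mean zero, and solves the KdV equation

$$\epsilon\,\partial_sU=\left(\tfrac1{24}U''+\tfrac{\lambda^2}2U+\tfrac\alpha2U^2\right)'.$$

Integration by parts shows that $\int U^2$ and $\int\left((U')^2-8\alpha U^3\right)$ are conserved. By Cauchy–Schwarz, $\|U\|_\infty\le\|u\|_W\le C\|U'\|_2$. Therefore, with constants depending only on $u_0$ and $\alpha$,

$$\|U'\|_2^2\le C+8|\alpha|\,\|U\|_\infty\|U\|_2^2\le C+C\|U'\|_2 .$$

This bounds $\|U'\|_2$, and hence $\|u\|_W$.

(b) If $\alpha=0$, then $\|u\|_W$ is constant. Otherwise, rescaling $s$, $x_2$ and $u$ turns (11) into the equation in Bourgain's theorem. By uniqueness, $u$ is the restriction of the global solution. That solution is bounded in $H^2$ on $[0,T]$, and $\|u\|_W\le C\|u\|_{H^2}$. ∎

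## 5. Proof of the theorem

**Claim.** *There are $M,\mu_0>0$ such that, under the hypotheses of the theorem, $|z(s)|_0\le M$ for every $s\in[0,T]$ at which the solution is defined.*

The Claim implies that the solution exists on all of $[0,T]$. Lemma 3 and (5) then give $\mathcal E_k\le4R^2\mu^4e^{-2\rho|k|}$, which proves the theorem.

Suppose the Claim is false. Then there is a sequence of lattices with $\mu\to0$, and of solutions $z^{(n)}$ satisfying the hypotheses, such that $|z^{(n)}|_0$ exceeds $n$ somewhere in $[0,T]$. Extend each $z^{(n)}$ by zero to all $k\in\mathbb Z^2$.

**Step 1: stop the solutions at a fixed level.** By (3) and (5), the data $z^{(n)}(0)$ lie in a compact subset of $\ell^1$. Passing to a subsequence, we may assume that:

- the same case, (a) or (b), holds for all $n$;
- the parameters $\lambda_n$ converge to some $\lambda$;
- the data converge in $\ell^1$ to some $w(0)$.

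The two functions $u_0^\epsilon=\sum_kw_k^\epsilon(0)e^{i\pi k\cdot x}$ satisfy the hypotheses of the corresponding case of Lemma 4. Let $B_+$ and $B_-$ be the resulting bounds, and put

$$M=B_++B_-+1 .$$

For large $n$ we have $|z^{(n)}(0)|_0<M<n$. So there is a first time $S_n\le T$ at which $|z^{(n)}(S_n)|_0=M$. We may assume that $S_n\to S$. Redefine $z^{(n)}$ to be constant in time on $[S_n,T]$.

**Step 2: compactness.** By Lemma 3, $|z^{(n)}|_\rho\le R$ on $[0,T]$, with $R$ and $\rho>0$ independent of $n$. In particular the $\ell^1$ tails are uniformly small. For each fixed $k$ the numbers $\nu_k$ stay bounded, so by (6) the functions $z_k^{(n),\epsilon}$ are uniformly Lipschitz.

By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];\ell^1)$ to a limit $w$ with

$$|w(s)|_\rho\le R\ \text{ on }[0,T],\qquad |w(S)|_0=M. \tag{12}$$

**Step 3: identify the limit.** If $k_1=0$, then $\nu_k\to0$, so $w_k^\epsilon(s)=w_k^\epsilon(0)=0$. For fixed $k$ with $k_1\ne0$, Taylor's formula gives

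$$\nu_k=\pi k_1+\mu^2d_k+o(\mu^2),\qquad d_k=-\frac{\pi^3k_1^3}{24}+\frac{\pi\lambda^2k_2^2}{2k_1}.$$

Fix such a $k$ and a time $s<S$. Integrate (8) over $[0,s]$ and let $n\to\infty$. The cubic term tends to zero by (9). The quadratic terms with index $l$ are bounded by $C_ke^{-\rho|l|}$, uniformly in $n$, so we may take the limit term by term.

For fixed $l$ and large $n$, we have $m=k-l$ in $\mathbb Z^2$. Terms with $l_1m_1=0$ tend to zero, because the corresponding component of $w$ vanishes. For the other terms,

$$\Phi=\frac\pi{\mu^2}\left(\epsilon'l_1+\epsilon''m_1-\epsilon k_1\right)+\epsilon'd_l+\epsilon''d_m-\epsilon d_k+o(1).$$

If the three signs are equal, the bracket vanishes. Otherwise it is one of the nonzero numbers $\pm2k_1,\pm2l_1,\pm2m_1$. In that case $|\Phi|\to\infty$, and the integral tends to zero by uniform convergence and the Riemann–Lebesgue lemma.

Hence, for $s<S$ and by continuity also for $s=S$,

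$$w_k^\epsilon(s)=w_k^\epsilon(0)+\frac{i\epsilon\alpha\pi k_1}2\int_0^s\sum_{\substack{l+m=k\\ l_1m_1\ne0}}e^{i\epsilon(d_l+d_m-d_k)\tau}\,w_l^\epsilon(\tau)\,w_m^\epsilon(\tau)\,d\tau .$$

This is equation (11), written in Fourier variables, for the functions

$$u^\epsilon(s,x)=\sum_{k_1\ne0}e^{i\epsilon d_ks}\,w_k^\epsilon(s)\,e^{i\pi k\cdot x}.$$

They are real, because $d_{-k}=-d_k$ and $w^\epsilon_{-k}=\overline{w^\epsilon_k}$. By (12) they are smooth solutions on $[0,S]$, and their data are $u_0^\epsilon$. Lemma 4 now gives

$$M=|w(S)|_0=\|u^+(S)\|_W+\|u^-(S)\|_W\le B_++B_-=M-1 .$$

This contradiction proves the Claim, and with it the theorem. ∎
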